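\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Exact Hawking-Page phase transition of quantum horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The equilibrium of a quantum horizon with a heat bath is analysed without
the saddle point or continuum approximations. Given the area law, any
Hamiltonian that obeys a Penrose inequality of anti-de Sitter type and has a
black hole phase is shown to enter it through a first order transition,
whether or not it commutes with the area. When the inequality is tight, we
obtain the exact stability criterion, the transition temperature with its
logarithmic shift, and the finite peak of the heat capacity. For the full
area spectrum of Loop Quantum Gravity, with the mass a function of area, the
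free energy is then determined at complex temperatures far from the real
axis. It has infinitely many phases, labelled by complex roots of the equation
that fixes the Barbero-Immirzi parameter. All of them are missed by the
continuum approximation.
\end{abstract}

\section{Introduction}

In Loop Quantum Gravity, counting the states of an isolated horizon yields
the area law \cite{abck} and a logarithmic correction \cite{km,enp,abbdv}.
Majumdar \cite{pm}, building on \cite{cm}, used this entropy to study a
horizon in a heat bath with no reference to a classical metric. He took the
Hamiltonian to be a function $M$ of the area, replaced the sum over states by
an integral, and kept Gaussian fluctuations about a saddle point. This gives
the stability criterion $M_{AA}S_A-M_AS_{AA}>0$. He identified the divergence
of the heat capacity at its boundary with a generalized Hawking-Page
transition \cite{hp}, and left open what happens beyond the saddle point.
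Charge and rotation have since been included in the same approximation
\cite{mm,sm}, and \cite{sm} lists the full phase structure as an open problem.
Exact partition functions are available when the area itself takes the place
of the energy \cite{bv2}.

The semiclassical path integral also leads to an integral over area
\cite{marolf}, whose complex saddles have been studied recently \cite{ms}. Its
Fisher zeros near coexistence have been located \cite{llt}. Barb\'on and
Velasco-Aja \cite{bva} find that a hot black hole stops dominating it once the
imaginary part of the inverse temperature is comparable to the real part.
These works treat the area as a classical continuous variable.

Here we work with the trace itself. At real temperature we replace the
equation $H=M(\hat A)$ by an operator inequality, and we do not assume that
bulk states decouple. The result is an exact stability criterion and a
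Hawking-Page transition for a large class of Hamiltonians. The divergence found
in \cite{pm} turns out to mark a spinodal and is absent from the exact heat
capacity. At complex temperature we find that the discreteness of area changes
the free energy at \emph{leading} order: the black hole phase returns, and the
transition recurs infinitely often. To our knowledge this has not been shown
before.

Several ingredients are borrowed. Tangent criteria are standard for
nonconcave entropies \cite{eht}. The scaling form of the transition is that of
Borgs and Koteck\'y \cite{bk}, and appears in a matrix model for the
Hawking-Page transition in \cite{aglw}. The link between this transition and
bounds on the density of states is used in \cite{mss}. Engelhardt and Horowitz
\cite{eh} derive the Penrose inequality from thermodynamics, and we argue in
the opposite direction; a different quantum version is proposed in
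\cite{bst}. The complex roots used below are known from the microcanonical
entropy \cite{meissner,bv1,cb}. Related effects at complex temperature occur
in three dimensional gravity, through modular invariance \cite{mw}, and for
free strings, through complex Hagedorn singularities \cite{chen}.

The plan is as follows. Section 2 states the hypotheses and derives the free
energy and the stability criterion. Section 3 establishes the order of the
transition and its finite size behaviour. Section 4 treats complex
temperatures and closes with the limitations of the analysis.

\section{An Exact Stability Criterion}

We measure area by $\hat a=\hat A/4\ell_P^2\ge0$ and consider a family of
systems labelled by a large parameter $L$. The equilibrium mass is written as
$M=L\,m(a/L)$, where $m$ is continuous and strictly increasing, and
\begin{equation}
m(0)=0,\qquad m(x)/x\to\infty\quad\text{as }x\to0\text{ and as }x\to\infty.
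\label{shape}
\end{equation}
An example is adS-Schwarzschild with curvature radius $l$. There
$L=\pi l^2/\ell_P^2$ and, with energies in units of $1/l$,
\begin{equation}
m(x)=\sqrt{x}\,(1+x)/2\pi. \label{ads}
\end{equation}
Define
\begin{equation}
p(\beta)=\max_{x\ge0}\,[x-\beta m(x)],\qquad
\beta_c=\max_{x>0}\frac{x}{m(x)}.
\end{equation}
Then $p>0$ for $\beta<\beta_c$, and $p=0$ for $\beta\ge\beta_c$.

Let $K\ge0$ commute with $\hat a$. It stands for energy not fixed by the area,
such as that of bulk radiation. Put $H_0=L\,m(\hat a/L)+K$. Our hypotheses on
the self-adjoint Hamiltonian $H$ and its Hilbert space are:
\begin{itemize}
\item[(A)] \emph{Area law.} $\Tr e^{-s\hat a-\lambda K}\le e^{o(L)}$ for all
$s>1$ and $\lambda>0$.
\item[(B)] \emph{Penrose inequality.} $H\ge H_0$ as quadratic forms, and the
lowest eigenvalue of $H$ is $o(L)$.
\item[(C)] \emph{Tightness.} For each $x>0$ there is a subspace of dimension
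at least $e^{xL-o(L)}$ on which the mean of $H$ is at most $Lm(x)+o(L)$.
\end{itemize}

The basic example is the $SU(2)$ isolated horizon \cite{enp,abbdv}. Its states
are labelled by finite ordered sequences of spins $n_i/2$ with $n_i\ge1$,
including the empty sequence, together with an invariant vector in the tensor
product of these spins. The area is $\sum_i a_{n_i}$, where
$a_n=\pi\gamma\sqrt{n(n+2)}$. The parameter $\gamma$ is fixed by
$\sum_n w_n=1$, where $w_n=(n+1)e^{-a_n}$.

Let $\chi_n(\omega)=\sin((n+1)\omega)/\sin\omega$. The number of invariants is
$\frac2\pi\int_0^\pi\sin^2\omega\prod_i\chi_{n_i}(\omega)\,d\omega$. Summing
over sequences and using $\chi_n(\pi-\omega)=(-1)^n\chi_n(\omega)$, we have for
$\Re s>1$
\begin{gather}
G(s)\equiv\sum_{\rm states}e^{-sa}
=\frac1\pi\sum_\pm\int_{-\pi/2}^{\pi/2}
\frac{\sin^2\omega\,d\omega}{1-f_\pm(s,\omega)}, \label{gen}\\
f_\pm(s,\omega)=\sum_{n\ge1}(\pm1)^n\chi_n(\omega)e^{-sa_n}. \nonumber
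\end{gather}
This converges absolutely, so (A) holds with $K=0$. The number $N(a)$ of states
of area at most $a$ is given in \cite{abbdv} (see also \cite{km}) as
\begin{equation}
\log N(a)=a-\nu\log a+O(1),\qquad \nu=3/2. \label{count}
\end{equation}
Its leading term gives (C) for $H=H_0$, the Hamiltonian assumed in \cite{pm}.
The hypotheses still hold if we adjoin radiation with a finite partition
function. They also survive the addition of any $V\ge0$ whose mean over the
radiationless states with $\hat a\le xL$ is $o(L)$ for each $x\ge0$. Such a $V$
may be large in norm, may change the area, and may couple the horizon to the
bulk.

We now compute $Z(\beta)=\Tr e^{-\beta H}$. By (A) the spectrum of $H_0$ is
discrete. By (B) and the min-max principle, the ordered eigenvalues of $H$ and
$H_0$ satisfy $E_k\ge E_k^0$. Hence, for $s>1$,
\begin{equation}
Z\le\Tr e^{-\beta H_0}\le
e^{L\max_x[sx-\beta m(x)]}\,\Tr e^{-s\hat a-\beta K}. \label{upper}
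\end{equation}
Letting $L\to\infty$ and then $s\downarrow1$ gives $Z\le e^{Lp+o(L)}$. In the
other direction, Peierls' inequality states that
$Z\ge\sum_ke^{-\beta\langle\psi_k|H|\psi_k\rangle}$ for any orthonormal
vectors $\psi_k$. Applied to the subspace in (C), with convexity of the
exponential, it gives $Z\ge e^{L[x-\beta m(x)]-o(L)}$. The case $x=0$ is
covered by (B). Thus $L^{-1}\log Z\to p$.

To locate the area, let $U$ be an open neighbourhood of the set of maximizers
of $x-\beta m(x)$, and let $\Pi$ project onto $\hat a/L\notin U$. Choose
$\lambda>0$ such that $x-\beta m(x)+\lambda\le p$ outside $U$. Peierls'
inequality in the eigenbasis of $H$, followed by convexity, min-max and the
argument of (\ref{upper}), gives
\[
Z\,e^{\lambda L\langle\Pi\rangle_\beta}\le\Tr e^{-\beta H+\lambda L\Pi}
\le\Tr e^{-\beta H_0+\lambda L\Pi}\le e^{Lp+o(L)}.
\]
Therefore $\langle\Pi\rangle_\beta\to0$.

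Call $x>0$ \emph{stable} if, at some $\beta$, the Gibbs probability that
$\hat a/L$ lies in any given neighbourhood of $x$ tends to one. A stable $x$
must be a maximizer, and a unique maximizer is stable. At a point of
differentiability, a maximizer has $\beta m'(x)=1$. We have proved the
following.

\begin{theorem}
Under {\rm(A)--(C)}, $L^{-1}\log Z(\beta)\to p(\beta)$, and $\hat a/L$
concentrates on the maximizers of $x-\beta m(x)$. If $m$ is differentiable at
$x>0$, stability of $x$ requires
\begin{equation}
m(y)\ge m(x)+m'(x)(y-x)\qquad\text{for all }y\ge0, \label{tangent}
\end{equation}
and it is guaranteed if the inequality is strict for all $y\ne x$.
\end{theorem}

Letting $y\to x$ gives $m''(x)\ge0$, which at leading order in $L$ is the
Gaussian criterion of \cite{pm}. That criterion is not sufficient. For
(\ref{ads}) it admits all $x>1/3$, whereas (\ref{tangent}) requires $x\ge1$.
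Setting $y=0$ gives $M\le TS$, where $T=m'(x)$ is the temperature of the
horizon. This replaces the comparison of $M$ with $S$ proposed in \cite{pm}.

Charges are included by replacing $H$ with $H-\Phi Q-\Omega J$, and $M$ with
the minimum of $M-\Phi Q-\Omega J$ at fixed area. Whenever the hypotheses hold
for these, (\ref{tangent}) says that $M(A,Q,J)$ lies everywhere above its
tangent plane. The Hessian conditions of \cite{mm,sm} are the infinitesimal
form of this requirement.

\section{A first order Hawking-Page phase transition}

The order of the transition follows from (A) and (B) alone. An eigenstate of
$H_0$ with energy at most $Lh$ has $\hat a\le Lm^{-1}(h)$ and $K\le Lh$. The
number of $E_k\le Lh$ is therefore at most
$e^{sLm^{-1}(h)+\lambda Lh}\Tr e^{-s\hat a-\lambda K}$. Letting $s\downarrow1$
and $\lambda\downarrow0$ bounds it by $e^{Lm^{-1}(h)+o(L)}$. Now cut the energy
axis into short intervals, and bound the contribution of $h>R$ by
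$e^{-\beta LR/2}Z(\beta/2)$ with $R$ large. For every closed set
$I\subset[0,\infty)$ this gives
\begin{equation}
\sum_{E_k/L\in I}e^{-\beta E_k}\le
\exp\Big(L\sup_{h\in I}\,[m^{-1}(h)-\beta h]+o(L)\Big). \label{window}
\end{equation}

The functions $L^{-1}\log Z$ are convex, nonincreasing, and asymptotically
between $0$ and $p$. They therefore converge along subsequences. Let
$\tilde p$ be a limit that is not identically zero, so that a black hole phase
exists. Then $\tilde p$ is positive below some $\beta_*\le\beta_c$ and
vanishes above it.

At a point $\beta<\beta_*$ where $\tilde p$ is differentiable, Chernoff's bound
shows that $H/L$ concentrates at $h=-\tilde p\,'(\beta)$. Applying
(\ref{window}) to small intervals around $h$ gives
$0<\tilde p(\beta)\le m^{-1}(h)-\beta h$. So $x=m^{-1}(h)$ is positive and
$x/m(x)>\beta$. By (\ref{shape}), $x$ stays away from zero as
$\beta\uparrow\beta_*$. The latent heat $Lh_*$, with
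$h_*=-\tilde p\,'(\beta_*-)$, thus satisfies
\begin{equation}
h_*>0,\qquad m^{-1}(h_*)\ge\beta_*h_*. \label{latent}
\end{equation}
No better bound exists. Given $\beta_*,h_*>0$ obeying (\ref{latent}), assign
energy zero to the empty state of the isolated horizon, energy $Lh_*$ to the
states with $0<\hat a\le\beta_*h_*L$, and $H_0+L^2$ to the rest. Then (B) holds
and $\tilde p=\max\{0,(\beta_*-\beta)h_*\}$.

From now on assume (C) as well, and suppose that $x/m(x)$ has a unique
maximizer $x_c$. Put $h_c=m(x_c)$ and $S_c=Lx_c=L\beta_ch_c$. Split
$Z=Z_<+Z_>$ at the energy $Lh_c/2$. The ratio $Z_>/Z_<$ decreases strictly with
$\beta$. By (\ref{window}) and Theorem 1 it tends to infinity for $\beta$ just
below $\beta_c$, and to zero for $\beta>\beta_c$. So for large $L$ it equals
one at a unique $\beta_L$, and $\beta_L\to\beta_c$.

The function $m^{-1}(h)-\beta_ch$ is negative except at $h=0$ and $h=h_c$. By
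(\ref{window}), energies away from these two values contribute an
exponentially small amount to $Z$, uniformly for $\beta$ near $\beta_c$. Since
$Z\ge e^{-o(L)}$, the distribution of $H/L$ at $\beta_L$ tends to
$\frac12(\delta_0+\delta_{h_c})$, together with its exponential moments. Hence
\begin{equation}
\frac{Z(\beta_L+z/L)}{Z(\beta_L)}\longrightarrow\frac{1+e^{-zh_c}}2
\label{scaling}
\end{equation}
locally uniformly in $z\in\mathbb C$. By Hurwitz's theorem, the zeros of $Z$
nearest $\beta_L$ are simple and lie at $\beta_L+(2k+1)\pi i/(Lh_c)+o(1/L)$,
with $k$ an integer. Differentiating (\ref{scaling}) at real $z$ gives the heat
capacity $C=\beta^2\partial_\beta^2\log Z$:
\begin{equation}
C(\beta_L+z/L)\sim\frac{S_c^2}{4\cosh^2(zh_c/2)}. \label{peak}
\end{equation}

The logarithmic correction to the entropy moves this peak. To compute the
shift we strengthen the hypotheses as follows.
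\begin{itemize}
\item[(D)] The Hilbert space is a product of two factors independent of $L$.
The horizon factor contains a state of zero area and obeys (\ref{count}) for
some $\nu$. On the other factor, $K$ has ground energy zero and a finite
partition function. The mean of $H-H_0$ over the radiationless states with
$\hat a\le xL$ is bounded uniformly in $L$ and $0\le x\le2x_c$. Near $x_c$,
$m$ is $C^2$ with $m''>0$.
\end{itemize}
For $\beta$ near $\beta_c$, let $P(\beta)$ be the local maximum of
$x-\beta m(x)$ near $x_c$. Then
$P=-h_c(\beta-\beta_c)+O((\beta-\beta_c)^2)$. Put $Y=L^{1/2-\nu}e^{LP}$, and
write $\asymp$ for equality up to bounded positive factors.

Divide the areas with $a/L$ near $x_c$ into shells of fixed width, so wide that
a shell with upper edge $a$ holds at least $N(a)/2$ states. On each shell the
mass varies by $O(1)$, and the mean of $H-H_0\ge0$ is $O(1)$. The sum of
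$N(a)e^{-\beta Lm(a/L)}$ over shells is a Gaussian sum of width $\sqrt L$, and
is $\asymp Y$. Peierls' inequality then gives $Y=O(Z)$.

At all other areas $\beta m(x)\ge sx$ for some fixed $s>1$. Their contribution
to $\Tr e^{-\beta H_0}$ is therefore bounded, even after a slight decrease of
$\beta$. It follows that $Z_<=O(1)$ and that, for some $c>0$,
\[
Z_>\le\sum_ke^{-\beta\max(E_k^0,\,Lh_c/2)}=O(Y)+O(e^{-cL}).
\]
The ground energy is $O(1)$, so $Z_<\asymp1$. At $\beta_L$ we have
$Z=2Z_<=2Z_>$, and the two bounds force $Y\asymp1$. In terms of $T_L=1/\beta_L$
and $T_c=1/\beta_c$,
\begin{equation}
\frac{T_L}{T_c}=1+\Big(\nu-\frac12\Big)\frac{\log S_c}{S_c}
+O\Big(\frac1{S_c}\Big). \label{shift}
\end{equation}
For every fixed $\beta>\beta_c$ the same estimate gives $Z\asymp1$, so the
moments of $H$ are bounded there. We collect these results.

\begin{theorem}
{\rm(i)} Under {\rm(A)} and {\rm(B)}, every nonzero limit of $L^{-1}\log Z$ has
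a first order transition at some $\beta_*\le\beta_c$. Its latent heat obeys the
optimal bound {\rm(\ref{latent})}.

{\rm(ii)} If also {\rm(C)} holds and $x_c$ is unique, the transition is at
$\beta_c$, has latent heat $Lh_c$, and obeys {\rm(\ref{scaling})} and
{\rm(\ref{peak})}.

{\rm(iii)} If moreover {\rm(D)} holds, the peak is located at
{\rm(\ref{shift})}, and the heat capacity stays bounded as $L\to\infty$ at each
$\beta>\beta_c$.
\end{theorem}

For (\ref{ads}) one finds $x_c=1$ and $\beta_c=\pi$, the values of Hawking and
Page. The Gaussian heat capacity diverges instead at $x=1/3$, where
$\beta=2\pi/\sqrt3>\beta_c$. By (iii), the exact heat capacity is bounded at
that temperature. For $\nu=3/2$ the relative shift in (\ref{shift}) is
$\log S_c/S_c$. It would vanish at this order for $\nu=1/2$.

\section{Beyond the continuum approximation}

So far the detailed area spectrum has played no part. It does so at complex
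temperature. Take the $SU(2)$ isolated horizon with $H=Lm(\hat a/L)$, and let
$\beta=\sigma+it$ with $\sigma>0$. Assume that $m$ is real analytic on
$(0,\infty)$, that $x_c$ is unique, and that $m''>0$ on $[x_c,\infty)$. All
this holds for (\ref{ads}). We shall not use (\ref{count}).

For $\sigma>\beta_c$, dominated convergence gives $Z\to1$, because
$G(\sigma/\beta_c)<\infty$ and $Lm(a/L)\to\infty$ for each $a>0$. So fix
$\sigma_1\in(0,\beta_c)$, and take $\sigma_1\le\sigma\le\beta_c$ and $t>0$
large. The function $x-\sigma m(x)$ is at most $(\beta_c-\sigma)m(x)$, with
equality only at $0$ and $x_c$, and is strictly concave beyond $x_c$. It
therefore has a single positive maximizer $x_\sigma\ge x_c$, with
$m'(x_\sigma)=1/\sigma$.

The black hole branch of $p$ continues analytically as
$P(\lambda)=x-\lambda m(x)$, where $x$ solves $m'(x)=1/\lambda$ near
$x_\sigma$. Below, $p$ means $p(\sigma)$. The constants $\rho,c,\epsilon$ and
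the symbols $O(1/t)$ are uniform in $\sigma$. The limit $L\to\infty$ is taken
at fixed $\beta$.

\medskip\noindent\emph{Localization.}
Put $\mu=m''(x_\sigma)$ and $\eta=\rho/\mu$. Take $\rho<1/(2\beta_c)$ so small
that $6\eta\le x_c/2$ and that, on the disc $D=\{|x-x_\sigma|\le6\eta\}$, the
function $m$ is analytic, injective and nonzero, with $|m''-\mu|\le\mu/10$.
Choose $0<\delta<x_c/2$ with $\sigma_1m(x)\ge2x$ on $[0,\delta]$. Then choose
$c>0$ with
\begin{equation}
x-\sigma m(x)\le p-3c\qquad\text{for }x\ge\delta,\ \ |x-x_\sigma|\ge\eta/4.
\label{gap}
\end{equation}
Let $0\le\psi\le1$ be smooth, equal to one for $|x-x_\sigma|\le4\eta$ and to
zero for $|x-x_\sigma|\ge5\eta$. Set $F(a)=\psi(a/L)e^{-\beta Lm(a/L)}$. The
states with $a\le\delta L$ contribute $1+o(1)$, by dominated convergence. The
other states with $\psi\ne1$ are bounded as in (\ref{upper}), using
(\ref{gap}). Thus
\begin{equation}
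Z=1+o(1)+\sum_{\rm states}F(a)+O(e^{L(p-c)}). \label{local}
\end{equation}
Laplace inversion gives, for any $\epsilon>0$,
\begin{equation}
\sum_{\rm states}F(a)=\frac1{2\pi i}\int_{\Re s=1+\epsilon}\hat F(s)G(s)\,ds,
\qquad \hat F(s)=\int F(a)e^{sa}\,da. \label{laplace}
\end{equation}

\medskip\noindent\emph{The transform $\hat F$.}
Write $\xi=\Im s$ and $\phi(x)=sx-\beta m(x)$, so that
$\hat F=L\int\psi e^{L\phi}dx$. Take $\epsilon<1/4$ with
$\epsilon(x_\sigma+6\eta)\le c$, and let $\Re s\le1+\epsilon$. For real
$x\in D$ we then have $\Re\phi\le p+c$. Where $|x-x_\sigma|\ge\eta/4$ we have
$\Re\phi\le p-2c$. Define the rectangle
\begin{equation}
\mathcal R=\{s:\ |\Re s-1|\le\epsilon,\ \ |\xi-t/\sigma|\le\rho t\}.
\label{rect}
\end{equation}

Suppose first that $|\Re s-1|\le\epsilon$ and $|\xi-t/\sigma|\ge\rho t$. Two
integrations by parts in $a$ produce a factor $s^{-2}$. They replace $\psi$ by
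a bounded amplitude that is analytic where $\psi=1$. On the square of half-side
$\eta/4$ centred at $x_\sigma$ we have $|m'-1/\sigma|\le0.4\rho$. Hence
\[
\Im\phi'=\xi-t/\sigma-\Im[\beta(m'-1/\sigma)]
\]
has a fixed sign there, and modulus at least $\rho t/2$. Replace the interval
$|x-x_\sigma|\le\eta/4$ by three sides of a rectangle of height $\eta/4$, in
the direction of that sign. Since $\partial_y\Re\phi(x+iy)=-\Im\phi'$, the
function $\Re\phi$ decreases along the vertical sides away from the axis. On
the far side it is at most $p+c-\rho t\eta/8$. For large $t$, therefore,
\begin{equation}
\hat F(s)=O(|s|^{-2}e^{L(p-c)}). \label{far}
\end{equation}

Suppose next that $s$ is within distance one of $\mathcal R$. Then
$s/\beta=\xi/t+O(1/t)$. The equation $m'(\bar x)=\xi/t$ has a real solution
with $|\bar x-x_\sigma|\le1.2\eta$. So $\phi$ has a unique critical point
$x_s=\bar x+O(1/t)$ in $D$. Since $\phi''=O(t)$,
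\begin{equation}
\phi(x_s)=sP(\beta/s),\qquad
\Re[sP(\beta/s)]=\bar x\Re s-\sigma m(\bar x)+O(1/t). \label{value}
\end{equation}

Deform the contour onto the diagonal $x_s+(1-i)y$, $|y|\le2\eta$, joined to the
real axis by two vertical segments. Their feet lie on opposite sides of
$x_\sigma$, at distances between $0.7\eta$ and $3.3\eta$. On the diagonal,
$\phi-\phi(x_s)=i\beta\tilde\mu y^2$ with $|\tilde\mu-\mu|\le\mu/10$. This has
real part at most $-t\mu y^2/2$.

On the vertical segments, $\phi'=-\beta\tilde\mu\,(x-x_s)$, with the same bound
on $\tilde\mu$. On the right one $\arg(x-x_s)$ lies in $[-\pi/4,O(1/t)]$, while
$\arg\beta=\pi/2-O(1/t)$, so $\Im\phi'<0$. On the left one the sign is
reversed. Thus $\Re\phi$ decreases away from both feet. Laplace's method on the
diagonal gives, uniformly in $s$,
\begin{equation}
\hat F(s)=\Big(\frac{2\pi L}{\beta m''(x_s)}\Big)^{1/2}e^{LsP(\beta/s)}
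\big(1+O(1/L)\big)+O(e^{L(p-c)}). \label{near}
\end{equation}

\medskip\noindent\emph{The poles.}
For real $\xi$ and either sign, put
\[
d=1-\Re f_\pm(1+i\xi,0)=\tfrac12\sum_nw_n\,|1-(\pm1)^ne^{-i\xi a_n}|^2.
\]
The Cauchy-Schwarz inequality and $|\chi_n(\omega)|\le(n+1)e^{n|\Im\omega|}$
give
\[
f_\pm(1+i\xi+z,\omega)=f_+(1+z,\omega)+O(\sqrt d)
\]
for complex $z,\omega$ in a fixed neighbourhood of the origin. There the
equation $f_+(1+z,\omega)=1$ has the simple root $z=-b\omega^2+O(\omega^4)$,
where $b=\sum w_nn(n+2)/(6\sum w_na_n)>0$.

By Rouch\'e's theorem and Cauchy's estimates, there are thus small constants
$d_0,\omega_0>0$ and $0<r_0<1/4$ with the following property. If $d\le d_0$ and
$|\omega|\le\omega_0$, the equation $f_\pm(s,\omega)=1$ has exactly one root
$s(\omega)$ within $r_0$ of $1+i\xi$. This root is simple, is analytic and even
in $\omega$, and satisfies
\begin{equation}
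s(0)=1+i\xi+O(\sqrt d),\qquad
|s(\omega)-s(0)+b\omega^2|\le b|\omega|^2/10. \label{branch}
\end{equation}
We call $s(\omega)$, for real $|\omega|\le\omega_0$, a \emph{branch}. Distinct
branches of the same sign never meet, because the roots are simple. Branches of
opposite sign have different $s(0)$, because $e^{-i\xi a_1}$ is near $1$ for
one and near $-1$ for the other.

Conversely, let $f_\pm(s,\omega)=1$ with $\omega\in[-\pi/2,\pi/2]$ and
$\Re s\ge1-\epsilon$. Then $\Re s\le1$, and
$f_\pm(1+i\xi,\omega)=1+O(\epsilon)$. Since
$|f_\pm(1+i\xi,\omega)|\le1-w_1(1-\cos\omega)$, we get $\omega^2=O(\epsilon)$,
and then $d=O(\epsilon)$. We now fix $\epsilon$ so small that every such root
has $|\omega|<\omega_0$ and lies on a branch.

\medskip\noindent\emph{Summation.}
Only finitely many branches meet $\mathcal R$. Insert (\ref{gen}) in
(\ref{laplace}). For each $|\omega|\le\omega_0$, subtract from $1/(1-f_\pm)$
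the polar terms $r(\omega)/(s-s(\omega))$ of those branches with the
corresponding sign. Here $r=-1/\partial_sf_\pm\ne0$. For $|\omega|>\omega_0$
nothing needs to be subtracted. The remainder is holomorphic on $\mathcal R$.
By compactness it is bounded there uniformly in $\omega$, and it is also
bounded on the line $\Re s=1+\epsilon$.

In the integral of the remainder, replace the right side of $\mathcal R$ by the
other three sides. On the left side
$\hat F=O(Le^{L(p-\epsilon x_c/2)})$, directly from its definition. On the
rest of the contour (\ref{far}) applies. The remainder therefore contributes
$O(e^{L(p-c_1)})$, where $c_1=\min(c,\epsilon x_c/4)$ does not depend on
$\beta$.

Each polar term can be integrated exactly, since
$1/(s-s(\omega))=\int_0^\infty e^{(s(\omega)-s)a}da$. A branch thus contributes
\[
\frac1\pi\int_{-\omega_0}^{\omega_0}\sin^2\omega\;r(\omega)\,
\hat F(s(\omega))\,d\omega.
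\]
Use (\ref{near}) here. We have
$\partial_s[sP(\beta/s)]=x_s=\bar x+O(1/t)$. So by (\ref{branch}), the real
part of $sP(\beta/s)$ along the branch lies at least $b\bar x\omega^2/2$ below
its value at $\omega=0$. Laplace's method in $\omega$ supplies a nonzero
multiple of $L^{-3/2}$. Labelling the branches by $s=s(0)$, we arrive at
\begin{equation}
Z=1+o(1)+\frac1L\sum_sc_s\,(1+o(1))\,e^{LsP(\beta/s)}+O(e^{L(p-c_1)}),
\label{sum}
\end{equation}
with every $c_s\ne0$. If $s(0)\notin\mathcal R$, then (\ref{branch}) places it
within distance one of a horizontal side. In that case
$|\bar x-x_\sigma|>\eta/4$, and by (\ref{gap}) and (\ref{value}) the term can
be absorbed in the error.

\medskip\noindent\emph{The dominant term.}
The function $\xi\mapsto f_+(1+i\xi,0)$ is an absolutely convergent
trigonometric series. It is therefore almost periodic, and it equals one at
$\xi=0$. So for each small $\kappa>0$ there is a $\Lambda$ such that every
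interval of length $\Lambda$ contains a $\xi$ with $d\le\kappa^2$. Take such a
$\xi$ within $\Lambda$ of $t/\sigma$. By (\ref{branch}), for large $t$ there is
a root $s\in\mathcal R$ with $\Re s=1-O(\kappa)$ and
$\bar x=x_\sigma+O((1+\Lambda)/t)$.

By (\ref{value}), its exponent $\Re[sP(\beta/s)]$ is
$p-O(\kappa)-O((1+\Lambda)/t)$. No exponent exceeds $p+O(1/t)$, since
$\Re s\le1$. The largest exponent therefore tends to $p$ as $t\to\infty$,
uniformly in $\sigma$. In particular it exceeds $p-c_1/2$ once $t$ is large.

It remains to exclude cancellations. We have
$\partial_\beta[sP(\beta/s)]=-m(x_s)$. These numbers are nonzero, and they are
distinct for distinct $s$, because $m$ is injective on $D$ and
$m'(x_s)=s/\beta$. So two exponents coincide, or one vanishes, only on a
countable family of curves in the $\beta$ plane. Off these curves a single term
dominates (\ref{sum}). This proves our last result.

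\begin{theorem}
For the $SU(2)$ isolated horizon with $H=Lm(\hat a/L)$ and $m$ as in this
section, fix $\sigma_1\in(0,\beta_c)$. There are $\epsilon,\rho,t_0>0$ such
that, for $\beta=\sigma+it$ with $\sigma_1\le\sigma\le\beta_c$ and $t\ge t_0$,
outside a countable family of curves,
\begin{equation}
u(\beta)\equiv\lim_{L\to\infty}\frac{\log|Z(\beta)|}L
=\max\Big\{0,\ \max_s\Re\big[sP(\beta/s)\big]\Big\}. \label{main}
\end{equation}
Here $s$ runs over the finitely many roots in the rectangle {\rm(\ref{rect})}
of the two equations
\[
\sum_{n\ge1}(\pm1)^n(n+1)e^{-sa_n}=1.
\]
As $t\to\infty$, the right side of {\rm(\ref{main})} tends to $p(\sigma)$
uniformly in $\sigma$. For $\sigma>\beta_c$, $u=0$.
\end{theorem}

Each function $sP(\beta/s)$ is a rotated and dilated copy of the black hole
branch, with its own Hawking-Page point at $\beta=s\beta_c$. For
$\sigma<\beta_c$ and large $t$, one of these copies dominates, and it has
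$\Im s\ge t/(2\sigma)$. So infinitely many different phases occur.

The Fisher zeros follow at once. The functions $L^{-1}\log|Z|$ are subharmonic
and locally bounded above. Their convergence almost everywhere therefore
implies convergence in $L^1_{\rm loc}$, by the compactness theorem for
subharmonic functions \cite[Theorem 4.1.9]{hormander}. In the region
$\sigma>\sigma_1$, $t>t_0$, the counting measure of the zeros of $Z$, divided
by $L$, thus converges weakly to $\nabla^2u/2\pi$. By Theorem 3, its translates
converge as $t\to\infty$ to the density
\begin{equation}
\frac{p''(\sigma)}{2\pi}=\frac{h_c}{2\pi}\,\delta(\sigma-\beta_c)
+\frac{\theta(\beta_c-\sigma)}{2\pi\sigma^3m''(x_\sigma)}.
\end{equation}
The latent heat reappears as a line of zeros along $\Re\beta=\beta_c$. The heat
capacity of the black hole reappears as a density of zeros to the left of that
line.

None of this is seen by the integral that replaces the sum in \cite{pm}. The
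decomposition (\ref{local}) and the bound (\ref{far}) at $s=1$ give
\[
\int_0^\infty e^{a-\beta Lm(a/L)}\,da=O(1)+O(e^{L(p-c)}),
\]
with $c>0$ independent of $t$. For $\sigma<\beta_c$ and large $t$, this is
exponentially smaller than the exact sum. The spectral form factor $|Z|^2$
of the quantum horizon recovers any fraction less than one of its initial
exponent, at times independent of $L$. In the continuum model it does not, in
agreement with \cite{bva}.

We close with what has not been shown. Conditions (A)--(C) are hypotheses on
the quantum theory and have not been derived from its constraints. Even
classically, the Penrose inequality can fail for some kinds of matter
\cite{folkestad}. Theorem 3 is proved only for Hamiltonians that are functions
of the area. Its constant $t_0$ is not explicit, and the phase diagram at
intermediate values of $t$ remains to be found.

\end{document}
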